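# The sharp $L^p$ improving region for bilinear spherical maximal operators with fractal dilation sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $E\subset[1,2]$, let $\mathcal A_E$ be the maximal operator of the bilinear spherical averages in $\mathbb R^d$ with radii in $E$. We determine, up to its boundary, the set of exponents for which $\mathcal A_E:L^p\times L^q\to L^r$. The result holds for every $E$ when $d\ge4$ and $r\ge 1+2\dim_M(E)/(d-2)$. The region is given explicitly by the Assouad spectrum of $E$, and it is always smaller than the known necessary conditions allow. For a single radius we find the region for all $d\ge2$ and all $r$. Sharp sparse bounds for the multi-scale operators follow.

## 1. Introduction

Let $d\ge2$ and let $\sigma$ be normalized surface measure on $S^{2d-1}$. The bilinear spherical average of radius $t$ is
$$\mathcal A_t(f,g)(x)=\int_{S^{2d-1}}f(x-ty)g(x-tz)\,d\sigma(y,z),\qquad x\in\mathbb R^d .$$
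A nonempty set $E\subset[1,2]$ gives rise to a single-scale and a multi-scale maximal operator,
$$\mathcal A_E(f,g)=\sup_{t\in E}|\mathcal A_t(f,g)|,\qquad \mathcal M_E(f,g)=\sup_{l\in\mathbb Z}\sup_{t\in E}|\mathcal A_{2^lt}(f,g)| .$$
We ask for which exponents $\mathcal A_E$ maps $L^p\times L^q$ to $L^r$. The answer also governs the sparse and weighted estimates for $\mathcal M_E$.

The linear version of this question has a long history. Schlag and Sogge [Sc, SS] treated $E=[1,2]$, and Seeger, Wainger and Wright [SWW] found the $L^p\to L^p$ range for general $E$. Anderson, Hughes, Roos and Seeger [AHRS] and Roos and Seeger [RS] obtained the improving region for Assouad regular sets. The full Assouad spectrum enters the related problems in [BRRS]. Lacey [La] connected improving estimates with sparse bounds.

The bilinear averages were introduced in [GGIPS]. For $E=[1,2]$, Jeong and Lee [JL] found the Hölder range of $\mathcal M_E$ and part of the improving region of $\mathcal A_E$. The gap was narrowed in [BFOPZ, BCSS]; see the survey [Bo]. For $E=\{1\}$ there are partial results in [IPS, CLS, BF].

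Borges, Foster and Ou [BFO] began the study of general $E$. They deduced improving and sparse bounds from a Sobolev smoothing estimate, gave necessary conditions, and left the sharp region open, even for $E=\{1\}$. Choudhary, Shen and Shrivastava [CSS] later enlarged the known Hölder range of $\mathcal M_E$.

### Main results of the article

Let $N(F,\delta)$ be the number of intervals of length $\delta$ needed to cover $F$. For $0\le\theta\le1$ put
$$\nu(\theta)=\limsup_{\delta\to0}\ \sup_{|I|=\delta^\theta}\frac{\log N(E\cap I,\delta)}{\log(1/\delta)} .$$
Thus $\beta:=\nu(0)$ is the upper Minkowski dimension, and $\nu(\theta)/(1-\theta)$ is the Assouad spectrum of [FY]. Throughout, $1<p,q<\infty$, $0<r<\infty$, and
$$a=1-\tfrac1p,\qquad b=1-\tfrac1q,\qquad c=\tfrac1r,\qquad s=a+b,\qquad m=\max\{a,b\}.$$
With $L(\kappa)=dc+s+(d-1)\kappa(s-c)$, define
$$\begin{aligned}
W_1(\theta)&=L\big(\tfrac{2-\theta}4\big)-\big(\tfrac\theta2+\nu(\theta)\big)c, &&0\le\theta\le1,\\
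W_2(\theta)&=L\big(1-\tfrac\theta2\big)-\big(\tfrac\theta2+\nu(\theta)\big)c, &&0\le\theta\le1,\\
V_1(\theta)&=L\big(\min\{\tfrac12,1-\theta\}\big)-\min\{\theta,1-\theta\}\,m-\nu(\theta)c, &&0\le\theta\le1,\\
V_2(\theta)&=L\big(1-\tfrac\theta2\big)-\theta m-\nu(\theta)c, &&0\le\theta\le\tfrac12 .
\end{aligned}$$
Let $\mathcal L_E=\mathcal L_E(a,b,c)$ be the minimum of all these quantities. Note that $V_1(1)=L(0)$.

**Theorem 1.1 (The region for general $E$).** *Let $E\subset[1,2]$ be any nonempty set.*

1. *If $d\ge2$ and $\mathcal A_E:L^p\times L^q\to L^r$ is bounded, then $\frac1r\le\frac1p+\frac1q$ and $\mathcal L_E\ge1$.*
2. *Let $d\ge4$ and $r\ge1+\frac{2\beta}{d-2}$. If $\frac1r\le\frac1p+\frac1q$ and $\mathcal L_E>1$, then $\mathcal A_E:L^p\times L^q\to L^r$ is bounded.*

Part 2 covers every $r\ge2$, whatever the set $E$. If $\nu(\theta)=(1-\theta)\beta$, as for the standard Cantor sets, only $\theta\in\{0,\frac12,1\}$ matters and the region is a polyhedron. For one radius we can treat all dimensions and all $r$.

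**Theorem 1.2 (The region for a single average).** *Let $d\ge2$. Then $\mathcal L_{\{1\}}$ is the smallest of the six numbers*
$$dc+s,\qquad c+ds,\qquad \frac{(3d-1)c+(d+3)s}4,\qquad \frac{dc+(d+1)s}2,$$
$$\frac{(d+3)c+(3d+1)s-2m}4,\qquad\frac{(d+1)(c+s)-m}2 .$$
*For $\frac1r\le\frac1p+\frac1q$, the operator $\mathcal A_1:L^p\times L^q\to L^r$ is bounded if $\mathcal L_{\{1\}}>1$ and unbounded if $\mathcal L_{\{1\}}<1$.*

**Corollary 1.3 (Sharp sparse bounds).** *Let $p,q\le r$. Assume either that $d\ge4$ and $r>1+\frac{2\beta}{d-2}$, or that $d\ge2$ and $E=\{1\}$. Then $\mathcal M_E$ has a $(p,q,r')$ sparse bound if $\mathcal L_E>1$, and has none if $\mathcal L_E<1$.*

**Remark 1.4.** In our notation, the necessary conditions of [BFO, Section 7] are $L(0)\ge1$, $W_2(0)\ge1$, and instances of $L(\frac{1-\theta}2)-\nu(\theta)c\ge1$. They are not sufficient for any $E$.

- If $\beta<1$, take $a$ near $0$ and $b=c$. These conditions then read $(d+1-\beta)c\ge1$. On the other hand, $\nu(\frac12)\ge\frac\beta2$ gives $V_1(\frac12)\le(d+\frac{1-\beta}2)c$.
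- If $\beta=1$, then $\nu(\theta)=1-\theta$, and $V_1(\frac12)\ge1$ contains the condition $\frac{d+1}p+\frac dq\le2d-1+\frac dr$. This is more restrictive near $a=0$, $c/b=\frac{d-1}{d+1}$.

**Remark 1.5.** We do not treat the boundary $\mathcal L_E=1$. For general $E$, sufficiency is not proved here when $d=2,3$ or when $r<1+\frac{2\beta}{d-2}$.

The new conditions come from the places where $|x-y|^2+|x-z|^2$ has vanishing gradient in one of its three variables. The forms $W_i$ arise when $x$ is near the midpoint of $y$ and $z$. The forms $V_i$ arise when $x$ is near $y$ or $z$.

For the upper bounds we compare two centers $x_0$ and $x$ whose spheres pass through the same $(y,z)$. The difference of their equations is affine in $y$ and $z$, so Plancherel's theorem for the Radon transform applies regardless of these degeneracies. The same pair of centers controls both input functions, which is what makes the bounds sharp. Sorting pairs by their separation goes back to Kolasa–Wolff [KW] and Schlag [Sc], and fixing base points is in the spirit of Christ's method of refinements [Ch].

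### Outline of the article

Section 2 reduces the problem to sets and to one scale. Section 3 collects three $L^2$ estimates, and Section 4 uses them to prove the main incidence inequalities. Sections 5 and 6 contain the sufficiency parts of Theorems 1.1 and 1.2. The necessary conditions and Corollary 1.3 are proved in Section 7.

## 2. Some notation and preliminaries

### 2.1. Covering numbers

For $\delta\le J\le1$ let $N_J=\sup_{|I|=J}N(E^2\cap I,\delta)$, where $E^2=\{t^2:t\in E\}$. Replacing $E$ by $E^2$ does not change $\nu$. The function $\nu$ is nonincreasing and $1$-Lipschitz, and $\nu(\theta)\le1-\theta$. By monotonicity in $J$, for every $\eta>0$,
$$N_{\delta^\theta}\le C_\eta\,\delta^{-\nu(\theta)-\eta}\qquad\text{uniformly in }\theta\in[0,1].\tag{2.1}$$

### 2.2. Reduction to sets

A *localization* consists of three balls $B_1,B_2,B_3$ and an interval $I_0\subset[1,2]$, all of a fixed small size. We require that $|x-y|^2+|x-z|^2=t^2$ at some point $(x,y,z,t)$ of their product. Put
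$$u=x-y,\qquad v=x-z,\qquad w=u+v .$$
These vectors are nearly constant on the balls. After possibly exchanging $y$ and $z$, one of the following holds throughout the doubled balls:

- **Case I:** $|u|,|v|\ge1/20$.
- **Case II:** $|v|\le1/10$, and hence $|u|,|w|\ge1/2$ and $u\cdot w\ge1/2$.

Take sets $X\subset B_1$, $Y\subset B_2$, $Z\subset B_3$ and a measurable function $t:X\to E\cap I_0$. Define
$$\Phi(x,y,z)=|x-y|^2+|x-z|^2-t(x)^2 ,$$
and let $\mu$ be the density of the image under $\Phi$ of Lebesgue measure on $X\times Y\times Z$.

Since $d\ge2$, the images of $\mathbf 1_Y\,dy$ and $\mathbf 1_Z\,dz$ under $|x-\cdot|^2$ have bounded densities. The function $\mu$ is an integral in $x$ of translates of their convolutions. It is therefore bounded and continuous, and
$$\mu(0)\sim\int_X\mathcal A_{t(x)}(\mathbf 1_Y,\mathbf 1_Z)(x)\,dx .$$

Call a triple $(a,b,c)$ of nonnegative numbers *admissible* for the localization if, uniformly in $X,Y,Z,t$,
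$$\|\mu\|_\infty\lesssim|X|^{1-c}|Y|^{1-a}|Z|^{1-b}.$$
Let $\mathcal K$ be the closure of the set of admissible triples. It is convex, and it is stable under increasing any coordinate.

**Lemma 2.1.** *Suppose $\frac1r\le\frac1p+\frac1q$ and, for some $\Lambda>1$, the triple $\Lambda^{-1}(a,b,\min\{c,1\})$ lies in $\mathcal K$ for every localization. Then $\mathcal A_E:L^p\times L^q\to L^r$.*

*Proof.* There is an admissible triple $(a_0,b_0,c_0)$ strictly below $(a,b,\min\{c,1\})$ in each coordinate. On a bounded set,
$$\sum_j2^j|\{|f|\sim2^j\}|^{1-a_0}\lesssim\|f\|_p,$$
and the same holds for $g$ and for a dual function. Linearize the supremum and add up finitely many localizations. For a unit cube $Q$ and a fixed dilate $Q^*$, this gives
$$\|\mathcal A_E(f,g)\|_{L^r(Q)}\lesssim\|f\|_{L^p(Q^*)}\|g\|_{L^q(Q^*)} .$$
When $r<1$, this follows from the $L^1(Q)$ bound by Hölder's inequality. Now sum over lattice cubes, using $\frac1r\le\frac1p+\frac1q$. ∎

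### 2.3. Choice of a scale

Call a function in $C_c^\infty(\mathbb R)$ *oscillating* if its moments of orders $0,\dots,2d$ vanish. Fix an even $\varphi\in C_c^\infty(-\frac12,\frac12)$ with integral $1$ and vanishing moments of orders $1,\dots,2d$. Then $\psi(\tau)=\varphi(\tau)-\frac12\varphi(\tau/2)$ is oscillating and supported in $[-1,1]$.

We write $\mathbb E$ and $\mathbb P$ for averages with respect to normalized measure on $X$, $Y$ and $Z$, and we set
$$\Pi=|X|^c|Y|^a|Z|^b .$$
For a small parameter $\eta>0$, the notation $A\lessapprox B$ means $A\le C_\eta\delta^{-C\eta}B$, with $C$ independent of $\eta$.

**Lemma 2.2.** *Let $0<\gamma\le1$. Suppose that $\varepsilon\Pi\lessapprox\delta^{1+\gamma}$ holds whenever $\delta\le\frac12$ is dyadic, $\tau\in\mathbb R$, and, with $\Phi$ replaced by $\Phi-\tau$,*
$$\varepsilon:=|\mathbb E\,\psi(\Phi/\delta)|\ge\delta^2,\qquad \mathbb P(|\Phi|\le\delta)\lessapprox\varepsilon.\tag{2.2}$$
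*Then $(a,b,c)$ is admissible.*

*Proof.* With $\psi_j=2^j\psi(2^j\cdot)$ we have
$$\|\mu\|_\infty\le\|\varphi*\mu\|_\infty+\sum_{j\ge1}\|\psi_j*\mu\|_\infty .$$
The first term is $O(|X||Y||Z|)$, so we are done if it is at least $\frac12\|\mu\|_\infty$. Otherwise there are $\delta=2^{-j}$ and $\tau$ with $|\psi_j*\mu(\tau)|\gtrsim_\eta\delta^\eta\|\mu\|_\infty$. This says that
$$\|\mu\|_\infty\lessapprox\delta^{-1}\varepsilon|X||Y||Z| .$$
It implies the second part of (2.2), because $\int_{\tau-\delta}^{\tau+\delta}\mu\le2\delta\|\mu\|_\infty$. If $\varepsilon<\delta^2$, then $\varepsilon\Pi\le\delta^{1+\gamma}$ trivially. So in all cases $\|\mu\|_\infty\lessapprox\delta^\gamma|X||Y||Z|/\Pi$, and it remains to take $\eta$ small. ∎

From now on we assume (2.2). We write $\lambda(x)=t(x)^2+\tau$, so that $\Phi=|u|^2+|v|^2-\lambda(x)$. Bounded spherical shells give the trivial estimates
$$\varepsilon|Y|\lesssim\delta,\qquad\varepsilon|Z|\lesssim\delta .\tag{2.3}$$

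## 3. Three $L^2$ estimates

In this section $\psi$ may be any oscillating function. The bounds are uniform over bounded families of such functions.

**Lemma 3.1.** *For a measurable real function $P$, let*
$$Tg(h)=\int\psi\big((P(h)-h\cdot z)/\delta\big)g(z)\,dz .$$

1. *We always have $\|T\|^2_{L^2\to L^2}\lesssim\delta^d$.*
2. *Let $A\subset\{|h|\sim\ell\}$. Suppose that for all $\omega\in S^{d-1}$ and $\xi\in\mathbb R$,*
$$|\{\rho>0:\rho\omega\in A,\ |P(\rho\omega)-\rho\xi|\le\delta\}|\le\Theta\ell .$$
*Then $\|T\|^2_{L^2\to L^2(A)}\lesssim\delta^d\Theta$.*

*Proof.* Write
$$Tg(h)=\int\hat\psi(\tau)e^{2\pi i\tau P(h)/\delta}\,\hat g(\tau h/\delta)\,d\tau .$$
Part 1 follows from the Minkowski and Plancherel theorems, since $\int|\hat\psi(\tau)||\tau|^{-d/2}d\tau<\infty$.

For part 2, let $H(\omega,\xi)$ be the result of applying $|\partial_\xi|^{(d-1)/2}$ to the Radon transform of $g$. Then $\|H\|_{L^2(S^{d-1}\times\mathbb R)}\sim\|g\|_2$. Let $\psi_1=|\partial|^{-(d-1)/2}\psi$. The vanishing moments give $|\psi_1(\tau)|\lesssim(1+|\tau|)^{-2}$, and
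$$Tg(\rho\omega)=(\delta/\rho)^{\frac{d-1}2}\int\psi_1\Big(\frac{P(\rho\omega)-\rho\xi}\delta\Big)H(\omega,\xi)\,d\xi .$$
By Cauchy–Schwarz,
$$|Tg(\rho\omega)|^2\lesssim(\delta/\ell)^d\int\Big|\psi_1\Big(\frac{P(\rho\omega)-\rho\xi}\delta\Big)\Big|\,|H(\omega,\xi)|^2\,d\xi .$$
The set where $|P-\rho\xi|\le n\delta$ is covered by $O(n)$ of the sets in the hypothesis. Hence the integral of the $\psi_1$ factor over $\{\rho:\rho\omega\in A\}$ is $O(\Theta\ell)$. Integrating against $\rho^{d-1}d\rho\,d\omega$ finishes the proof. ∎

**Lemma 3.2.** *Let $A\subset\mathbb R^d$.*

1. *If every line parallel to the unit vector $e$ meets $A$ in length at most $\Theta\varkappa$, then*
$$\int_A|F|^2\lesssim\Theta\big(\|F\|_2^2+\|\varkappa\,\partial_eF\|_2^2\big).$$
2. *If every ray from the origin meets $A$ in $d\rho/\rho$-measure at most $\Theta$, then*
$$\int_A|F|^2\lesssim\Theta\big(\|F\|_2^2+\|h\cdot\nabla F\|_2^2\big).$$

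*Proof.* Apply $\sup|F|^2\le\varkappa^{-1}\int|F|^2+\varkappa\int|F'|^2$ on each line. For part 2, apply it with $\varkappa=1$ to $\tau\mapsto e^{d\tau/2}F(e^\tau\omega)$. ∎

The third estimate is the usual one for nonvanishing rotational curvature. We include its short proof.

**Lemma 3.3.** *In Case II, fix $z\in B_3$, and let $\lambda$ vary by at most $\delta$ on $A\subset X$. Then the operator $L^2(B_2)\to L^2(A)$ with kernel $\psi(\Phi(x,y,z)/\delta)$ has squared norm $O(\delta^{d+1})$.*

*Proof.* Insert a smooth cutoff $\chi(y)$ supported in the double of $B_2$. The kernel of $TT^*$ is
$$\mathcal J(x,x')=\int\psi(\Phi(x,y,z)/\delta)\,\psi(\Phi(x',y,z)/\delta)\,\chi(y)^2\,dy=O(\delta).$$
Let $h=x'-x$ with $|h|\gg\delta$. If the integrand does not vanish identically, then $|h\cdot(w+h)|\lesssim\delta$ somewhere. So $h$ is nearly perpendicular to $w$. Since $u\cdot w\ge\frac12$, it makes an angle $\gtrsim1$ with $\pm u$.

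On each sphere $|y-x|=\rho$, the first factor is constant and $\Phi(x',y,z)=\text{const}-2h\cdot y$. Moreover, $y\cdot h/|h|$ is a smooth coordinate on the part of this sphere that meets the support of $\chi$. The vanishing moments then give $|\mathcal J|\lesssim\delta(1+|h|/\delta)^{-d-1}$. Schur's test concludes the proof. ∎

## 4. Incidence estimates from pairs of centers

**Proposition 4.1.** *Let $d\ge3$ and assume (2.2). There are $J,\ell\in[\delta,1]$ with $J\lesssim\ell\lesssim J^{1/2}$, and $k\in[\delta^{1/2},1]$, such that the following hold with*
$$N=N_J,\qquad\Theta=\delta N/J\lesssim1 .$$
*First,*
$$\varepsilon|X|\lessapprox\ell^d\Theta,\qquad\varepsilon^3|X||Z|\lessapprox\delta^d\Theta,\tag{4.1}$$
$$\varepsilon^2|Z|\lessapprox\delta k^{d-3}\min\{k,\delta/\ell\},\qquad\varepsilon^4|X||Z|\lessapprox\delta^{d+1}\Theta k^{-2}.\tag{4.2}$$
*If $|v|\gtrsim1$ on the localization, then*
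$$\varepsilon^3|X||Z|\lessapprox\delta^d\Theta\ell .\tag{4.3}$$
*These estimates also hold with $(Y,u)$ in place of $(Z,v)$, for the same $J,\ell$ and possibly another $k$. In Case II we have in addition*
$$\varepsilon|X|\lessapprox\delta\ell^{d-1}N,\qquad\varepsilon^3|X||Y|\lessapprox\delta^{d+1}N,\qquad\varepsilon^4|X||Z|\lessapprox\delta^{d+1}N/k .\tag{4.4}$$

*Proof.* Put $K=\psi(\Phi/\delta)$ and $K^+=\mathbf 1_{\{|\Phi|\le\delta\}}$, so that $|K|\lesssim K^+$. Since $\varepsilon\ge\delta^2$, each dyadic pigeonholing below costs a factor $\lessapprox1$.

**Step 1: selecting a class of pairs.** Let $U(y,z)=\mathbb E_xK$ and $U^+(y,z)=\mathbb E_xK^+$. By (2.2), $\mathbb E|U|\ge\varepsilon$ and $\mathbb EU^+\le M\varepsilon$ for some $M\lessapprox1$. The pairs $(y,z)$ with $|U|<\varepsilon/4+U^+/(4M)$ contribute at most $\varepsilon/2$ to $\mathbb E|U|$.

Pigeonholing among the remaining pairs, we find $\Delta\gtrsim\varepsilon$ and $\Omega\subset Y\times Z$ with $\Delta\,\mathbb P(\Omega)\gtrapprox\varepsilon$, such that $|U|\sim\Delta$ and $U^+\lessapprox\Delta$ on $\Omega$. Thus
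$$\mathbb E\,\mathbf 1_\Omega U^2\gtrapprox\varepsilon\Delta,\qquad\mathbb E\,\mathbf 1_\Omega(U^+)^2\lessapprox\varepsilon\Delta,\qquad\mathbb E\,\mathbf 1_\Omega U^+\lessapprox\varepsilon .\tag{4.5}$$

Expand $U^2$ as an average over pairs $(x_0,x)$. By symmetry, it suffices to consider the pairs with $\lambda(x)>\lambda(x_0)$ and, separately, those with $\lambda(x)=\lambda(x_0)$. Put $h=x-x_0$ and sort the pairs by the dyadic sizes
$$\max\{|h|,\delta\}\in(\ell/2,\ell],\qquad\max\{\lambda(x)-\lambda(x_0),|h|^2,\delta\}\in(J/2,J].$$
Some class $\mathcal C$ satisfies
$$\big|\mathbb E\,\mathbf 1_{\mathcal C}(x_0,x)\mathbf 1_\Omega(y,z)K(x_0,y,z)K(x,y,z)\big|\gtrapprox\varepsilon\Delta .\tag{4.6}$$

We will repeatedly use the identity
$$\Phi(x,y,z)=\Phi(x_0,y,z)+P(h)-2h\cdot z,\tag{4.7}$$
where
$$P(h)=2|h|^2+2h\cdot(2x_0-y)-(\lambda(x)-\lambda(x_0)).$$
The integrand in (4.6) is nonzero somewhere, so (4.7) gives $J\lesssim\ell$. Clearly $\ell\lesssim J^{1/2}$. Up to this point $y$ and $z$ play the same role.

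**Step 2: fixing a base point.** For given $(x_0,y)$, let $X'=\{x:(x_0,x)\in\mathcal C\}$ and $g(z)=\mathbf 1_\Omega(y,z)K(x_0,y,z)$. Put
$$B=|\mathbb E_{x,z}\mathbf 1_{X'}Kg|,\qquad B^+=\mathbb E_{x,z}\mathbf 1_{X'}K^+|g|,\qquad G=\mathbb E_z|g| .$$
By (4.5) and (4.6), $\mathbb EB\gtrapprox\mathbb E(B^++\Delta G+\varepsilon\Delta)$. So we can fix $(x_0,y)$ with
$$B\gtrapprox B^++\Delta G+\varepsilon\Delta .\tag{4.8}$$
The function $g$ is bounded and supported in $S=\{z\in Z:|\Phi(x_0,y,z)|\le\delta\}$. For $z\in S$ let
$$X_z=\{x\in X':|\Phi(x,y,z)|\le\delta\}.$$
Let $T:L^2(S)\to L^2(X')$ be the operator with kernel $K(\cdot,y,\cdot)$. Then
$$B\lesssim G\sup_{z\in S}\frac{|X_z|}{|X|},\qquad B^2\lesssim\frac{\|T\|^2G}{|X||Z|}.$$
By (4.8) we have $B\gtrapprox\Delta G$ and $B^2\gtrapprox\varepsilon\Delta^2G$. Since $\Delta\gtrsim\varepsilon$, it follows that
$$\varepsilon|X|\lessapprox\sup_{z\in S}|X_z|,\qquad\varepsilon^3|X||Z|\lessapprox\|T\|^2 .\tag{4.9}$$

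Next apply Cauchy–Schwarz in $x$ to $B$ and expand the square as an average over pairs $(z_0,z)$. For $k\in\delta^{1/2}2^{\mathbb N}$ let
$$S_k(z_0)=\{z\in S:\max\{|z-z_0|,\delta^{1/2}\}\in(k/2,k]\}.$$
For some $k$,
$$B^2\lessapprox\big|\mathbb E_{z_0,x,z}\,\mathbf 1_{X'}(x)\mathbf 1_{S_k(z_0)}(z)\,K(x,y,z_0)K(x,y,z)\,g(z_0)g(z)\big| .$$

We estimate the right side in two ways. Let
$$\Sigma=\sup_{z_0\in S,\ x\in X'}|\{z\in S_k(z_0):|\Phi(x,y,z)|\le\delta\}| .$$
Taking absolute values gives $B^2\lessapprox B^+\Sigma/|Z|$.

Alternatively, let $M_k$ be the supremum over $z_0\in S$ of the norm of the operator $L^2(S_k(z_0))\to L^2(X_{z_0})$ with kernel $K(\cdot,y,\cdot)$. Using this norm for each $z_0$, and then Cauchy–Schwarz in $z_0$, we get
$$B^2\lessapprox\frac{M_k\,G^{1/2}}{(|X||Z|)^{1/2}}\ \mathbb E_{z_0}|g(z_0)|\Big(\frac{|X_{z_0}|}{|X|}\Big)^{1/2}\le\frac{M_k\,G\,(B^+)^{1/2}}{(|X||Z|)^{1/2}} .$$
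By (4.8), $B^+\lessapprox B$, $B\gtrapprox\varepsilon^2$ and $B^3\gtrapprox\varepsilon^4G^2$. Therefore
$$\varepsilon^2|Z|\lessapprox\Sigma,\qquad\varepsilon^4|X||Z|\lessapprox M_k^2 .\tag{4.10}$$

**Step 3: geometry.** If $J\lesssim\delta$, then $\Theta\sim1$, and the factors $\Theta$ claimed below need no proof. Otherwise $|h|\sim\ell$ on $X'$. In that case we claim that, for all $\omega\in S^{d-1}$ and $\xi\in\mathbb R$,
$$|\{\rho>0:x_0+\rho\omega\in X',\ |P(\rho\omega)-\rho\xi|\le2\delta\}|\lesssim\Theta\ell .\tag{4.11}$$

To see this, cover the values of $\lambda(x)-\lambda(x_0)$ on $X'$ by $O(N)$ intervals $[e,e+\delta]$ with $e\ge0$. For each of them, the condition in (4.11) implies
$$|2\rho+\xi'-e/\rho|\lesssim\delta/\ell$$
for a constant $\xi'$. The function inside the absolute value has derivative $2+e/\rho^2\gtrsim J/\ell^2$. Thus each interval contributes $O(\delta\ell/J)$, which proves (4.11).

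By (4.7) and (4.11), each ray from $x_0$ meets $X_z$ in length $O(\Theta\ell)$. Hence $|X_z|\lesssim\ell^d\Theta$.

In Case II, the gradient $2w$ of $|u|^2+|v|^2$ in $x$ is nearly constant and has size $\sim1$. Each line in a suitable fixed direction therefore meets $X_z$ in length $O(N\delta)$. Hence $|X_z|\lesssim\delta\ell^{d-1}N$.

The set defining $\Sigma$ lies in a ball of radius $k$. By (4.7), it also lies in a slab of width $O(\min\{k,\delta/\ell\})$. On each hyperplane parallel to this slab, it is contained in a shell $\{|\,|z'|^2-\text{const}|\le\delta\}$, whose two-dimensional sections have area $O(\delta)$. Thus
$$\Sigma\lesssim\delta k^{d-3}\min\{k,\delta/\ell\}.$$
With (4.9) and (4.10), this proves the first estimate in each of (4.1), (4.2) and (4.4).

**Step 4: operator norms.** Suppose $|\alpha|\le C$ and $\alpha$ depends only on $x$, or only on $z$. The formula
$$\psi(\alpha+\Psi)=\psi(\Psi-C)+\int_{-C}^C\mathbf 1_{\{\tau\le\alpha\}}\,\psi'(\tau+\Psi)\,d\tau$$
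lets us delete $\alpha$ from a kernel, at the price of replacing $\psi$ by other oscillating functions.

By (4.7), we may therefore replace the kernel of $T$ by $\psi((P(h)-2h\cdot z)/\delta)$. Lemma 3.1 and (4.11) give $\|T\|^2\lesssim\delta^d\Theta$, even for inputs on all of $\mathbb R^d$.

If $|v|\gtrsim1$, then lines in a fixed direction $e$ meet $S$ in length $O(\delta)$. Apply Lemma 3.2(1), with $\varkappa=\delta/\ell$, to functions in the range of the adjoint. The derivative $\varkappa\partial_e$ only replaces $\psi$ by $\psi'$ and introduces the bounded factor $-2h\cdot e/\ell$. Hence $\|T\|^2\lesssim\delta^d\Theta\ell$. This completes (4.1) and (4.3).

For $M_k$, put $\zeta=z-z_0$ and use
$$\Phi(x,y,z)=\Phi(x,y,z_0)+\Phi(x_0,y,z)-\Phi(x_0,y,z_0)-2h\cdot\zeta .$$
The first three terms are $O(\delta)$ on $X_{z_0}\times S_k(z_0)$. So we may replace the kernel by $\psi(2h\cdot\zeta/\delta)$. By Lemma 3.1(1), this kernel has squared norm $O(\delta^d)$ on $L^2(\mathbb R^d)$. The derivatives $h\cdot\nabla_h$ and $\zeta\cdot\nabla_\zeta$ turn it into kernels of the same form.

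We now apply Lemma 3.2 twice, first in $h$ and then, to the adjoint, in $\zeta$.

- In $h$, part 2 of the lemma and (4.11) gain the factor $\Theta$. In Case II we may instead use part 1 with $\varkappa=\delta/k$, since $|\zeta|\le k$. By Step 3, this gains the factor $Nk$.
- In $\zeta$, we gain $\delta/k^2$. This is trivial if $k=\delta^{1/2}$. Otherwise $|\zeta|\sim k$ and $\big||\zeta|^2+2\zeta\cdot(z_0-x_0)\big|\le2\delta$. This confines $\zeta$ to length $O(\delta/k)$ on each ray, so part 2 applies.

Thus $M_k^2\lesssim\delta^{d+1}\Theta k^{-2}$, and in Case II also $M_k^2\lesssim\delta^{d+1}N/k$. By (4.10), this completes (4.2) and proves the last estimate in (4.4).

Finally, repeat Steps 2–4 with $y$ and $z$ exchanged and with the same class $\mathcal C$. In Case II, split $X'$ into $O(N)$ sets on which $\lambda$ varies by at most $\delta$. Lemma 3.3 then bounds the corresponding $\|T\|^2$ by $O(\delta^{d+1}N)$. By (4.9), this is the middle estimate in (4.4). ∎

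## 5. $L^p$ improving bounds for general dilation sets

In this section $d\ge4$, and we write $J=\delta^\theta$, so that $N\lessapprox\delta^{-\nu(\theta)}$ by (2.1).

**Proposition 5.1.** *If $c\le\frac{d-2}{d-2+2\beta}$ and $\mathcal L_E(a,b,c)\ge1$, then $\varepsilon\Pi\lessapprox\delta$.*

*Proof of Theorem 1.1(2), assuming Proposition 5.1.* By (4.1), $\varepsilon(|X||Z|)^{1/3}\lessapprox\delta^{d/3}$, and $d/3>1$. Take a geometric mean of this estimate, with small weight, and the one in Proposition 5.1. Lemma 2.2 then shows that every triple covered by Proposition 5.1 lies in $\mathcal K$. Apply this to $(a,b,c)/\mathcal L_E$ and use Lemma 2.1. ∎

To prove Proposition 5.1 we use the following consequence of $\varepsilon,\Pi\lesssim1$:
$$\varepsilon^n\Pi\lessapprox\delta^\Lambda\ \text{ and }\ \Lambda\ge\max\{1,n\}\quad\Longrightarrow\quad\varepsilon\Pi\lessapprox\delta .\tag{5.1}$$

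### 5.1. The range $c\ge s$

Decreasing the exponents strengthens the claim. We may therefore scale $(a,b,c)$ down until the minimum of all the $W_2(\theta)$ and $V_2(\theta)$ equals $1$. Recall that
$$L(1-\tfrac\theta2)=c+ds+\tfrac{(d-1)\theta}2(c-s).$$

We first show that $c+2s\le1$. Since $\nu(\theta)\le1-\theta$, all the $W_2(\theta)$ and $V_2(\theta)$ are at least $ds$. So $s\le1/d$, and the inequality is clear if $c\le1-2/d$.

If $c>1-2/d$, then $c\ge2s$, so $\frac{d-1}2(c-s)\ge\max\{\frac c2,m\}$. The minimum is then $W_2(0)=(1-\beta)c+ds=1$. Under this relation, $c+2s\le1$ is equivalent to our hypothesis on $c$.

In Case I, use (4.1), use (4.3) for both $Y$ and $Z$, and use $\ell\lesssim J^{1/2}$:
$$\begin{aligned}\varepsilon^{c+2s}\Pi&=(\varepsilon|X|)^{c-s}(\varepsilon^3|X||Y|)^a(\varepsilon^3|X||Z|)^b\\&\lessapprox(J^{d/2}\Theta)^{c-s}(\delta^d\Theta J^{1/2})^s\lessapprox\delta^{W_2(\theta)} .\end{aligned}$$

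In Case II with $\theta\le\frac12$, use the first two estimates in (4.4) and the second in (4.1):
$$\varepsilon^{c+2s}\Pi\lessapprox(\delta J^{\frac{d-1}2}N)^{c-s}(\delta^{d+1}N)^sJ^{-b}\lessapprox\delta^{V_2(\theta)} .$$

In Case II with $\theta>\frac12$, use all of (4.4), together with $k\ge\delta^{1/2}$, $\ell\lesssim\delta^{1/4}$ and $N\le N_{\delta^{1/2}}$:
$$\varepsilon^{c+3s}\Pi\lessapprox(\delta^{1+\frac{d-1}4}N)^{c-s}(\delta^{d+1}N)^s\delta^{-b/2}\lessapprox\delta^{V_2(1/2)} .$$
Here $V_2(\frac12)\ge ds+\frac{d+1}4(c-s)\ge c+3s$.

In all three situations (5.1) applies.

### 5.2. The range $\frac s{d-2}\le c\le s$

Let $\Lambda$ be the minimum of all the $W_1(\theta)$ and $V_1(\theta)$. Without using $\mathcal L_E\ge1$, we prove that
$$\Lambda\ge2(c+s),\qquad\varepsilon^{2(c+s)}\Pi\lessapprox\delta^\Lambda .\tag{5.2}$$
Since $\Lambda\ge\mathcal L_E$, the proposition then follows in this range from (5.1).

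Because $\nu(\theta)\le1-\theta$ and $c\le s$, each $W_1(\theta)$ and $V_1(\theta)$ is at least $L(\kappa)-\kappa(c+s)$ for some $\kappa\in[0,\frac12]$. This expression is affine in $\kappa$. Its endpoint values are $dc+s$ and $\frac d2(c+s)$, and both are at least $2(c+s)$. This is the first part of (5.2).

For the second part, define
$$F(J,\ell)=\delta^{dc+s}\,(N_J\ell/J)^c\,(\delta/\ell)^{\frac{d-1}2(s-c)} .$$
This is a monomial in $\ell$. It is $O(\delta^{L(0)})$ at $\ell=\delta$, and it is $\lessapprox\delta^{W_1(\theta)}$ at $\ell=J^{1/2}$. Therefore
$$F(J,\ell)\lessapprox\delta^\Lambda\qquad\text{whenever }\delta\le\ell\lesssim J^{1/2}.\tag{5.3}$$

Call $Z$ *good* if, for all $0\le\vartheta\le1$,
$$\varepsilon^{2+2\vartheta}|X|^\vartheta|Z|\lessapprox\delta^{d\vartheta+1}\max\Big\{1,\ (N\ell/J)^\vartheta(\delta/\ell)^{\frac{d-1}2(1-\vartheta)}\Big\},\tag{5.4}$$
and define the same notion for $Y$.

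If $k^2\ge\delta/\ell$, then $Z$ is good. Indeed, by (4.2), the left side of (5.4) is
$$\lessapprox(\delta^{d+1}\Theta k^{-2})^\vartheta(\delta^2k^{d-3}/\ell)^{1-\vartheta}.$$
This monomial in $k$ satisfies the required bound at $k=1$ and at $k^2=\delta/\ell$.

If $k^2<\delta/\ell$, then (4.2) gives
$$\varepsilon^2|Z|\lessapprox\delta(\delta/\ell)^{\frac{d-1}2}.\tag{5.5}$$
When $|v|\gtrsim1$, we can combine (5.5) with (4.3), and $Z$ is again good. For the same reasons $Y$ is always good, since $|u|\gtrsim1$ in both cases.

If $Y$ and $Z$ are both good, take $\vartheta=c/s$ and raise the two inequalities (5.4) to the powers $a$ and $b$. We obtain
$$\varepsilon^{2(c+s)}\Pi\lessapprox\max\{\delta^{L(0)},F(J,\ell)\},$$
and (5.3) gives (5.2).

It remains to treat Case II with $k^2<\delta/\ell$. If $c\le a$, use (5.4) for $Y$ with $\vartheta=c/a$, and (5.5) for $Z$. This gives the same bound as before.

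Suppose now that $c>a$. Put
$$J'=\max\{J,\delta/k\}=\delta^{\theta'},\qquad\Gamma=\frac\delta{J'k^2}.$$
Since $\ell\gtrsim J$, estimates (4.2) and (4.4) give
$$\varepsilon^2|Z|\lessapprox\delta k^{d-1}\Gamma,\qquad\varepsilon^4|X||Z|\lessapprox\delta^{d+1}N_{J'}\Gamma,\qquad\varepsilon^3|X||Y|\lessapprox\delta^{d+1}N_{J'} .$$
Raise these to the powers $s-c$, $c-a$ and $a$, and multiply:
$$\varepsilon^{2(c+s)}\Pi\lessapprox\delta^{dc+s}\,N_{J'}^c\,k^{(d-1)(s-c)}\Big(\frac\delta{J'k^2}\Big)^b .$$
For fixed $J'$, the right side is a monomial in $k$, and
$$\max\{\delta^{1/2},\delta/J'\}\le k\lesssim(\delta/J')^{1/2}.$$
At the left endpoint it is $\lessapprox\delta^{V_1(\theta')}$. At the right endpoint it is comparable to $F(J',J')$. This proves (5.2).

### 5.3. The range $c<\frac s{d-2}$

Choose $a'\le a$ and $b'\le b$ with $s':=a'+b'=(d-2)c$. Then $2(c+s')=dc+s'$. Applying (5.2) to $(a',b',c)$ gives
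$$\varepsilon^{dc+s'}|X|^c|Y|^{a'}|Z|^{b'}\lessapprox\delta^{dc+s'} .$$
Multiply by the estimates (2.3), raised to the powers $a-a'$ and $b-b'$. The result is $\varepsilon^{L(0)}\Pi\lessapprox\delta^{L(0)}$. Since $L(0)\ge\mathcal L_E\ge1$, (5.1) completes the proof of Proposition 5.1. ∎

## 6. The case $E=\{1\}$

Here $\nu=0$. Evaluating $W_i$ and $V_i$ at their endpoints and at $\theta=\frac12$ gives the formula in Theorem 1.2. Each of the six numbers exceeds $1$ when $c=1$. By Lemma 2.1, it is therefore enough to show that $(a,b,c)\in\mathcal K$ whenever $c\le1$ and $\mathcal L_{\{1\}}\ge1$.

For $d\ge4$ this was done in Section 5, so let $d\in\{2,3\}$. Put
$$\mathcal G(b,c)=\min\Big\{dc+b,\ \frac{(3d-1)c+(d+3)b}4,\ \frac{dc+(d+1)b}2,\ c+db\Big\}.$$

**Lemma 6.1.**

1. *If $|v|\gtrsim1$ and $\mathcal G(b,c)\ge1$, then $(0,b,c)\in\mathcal K$.*
2. *If $|w|\gtrsim1$ and $\mathcal G(c,b)\ge1$, then $(0,b,c)\in\mathcal K$.*

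*Proof.* Fix $y$, and translate so that $y=0$. Let $\mu_0$ be the density of $\Phi$ on $X\times Z$. It suffices to prove bounds of the form
$$\|\mu_0\|_\infty\lesssim|X|^{1-c}|Z|^{1-b}$$
and then integrate in $y$.

The map $(x,z)\mapsto(z/\sqrt2,\sqrt2x)$ preserves $\Phi$ and sends $v$ to $-w/\sqrt2$. So part 2 follows from the proof of part 1.

The level sets of $\Phi$ in $x$ and in $z$ are spheres, so the bound holds at $(b,c)=(1,0)$ and $(0,1)$. It remains to approach the other vertices of $\{\mathcal G\ge1\}$.

*Dimension $3$.* The vertices are $(\frac25,\frac15)$, $(\frac27,\frac27)$ and $(\frac15,\frac25)$. Lemma 2.2 and the proofs of (4.1)–(4.3) remain valid when $Y$ is a single point with unit mass. Now $N=1$ and $J\sim\max\{\delta,\ell^2\}$, so
$$\varepsilon|X|\lessapprox\delta\ell,\qquad\varepsilon^2|Z|\lessapprox\delta^2/\ell,\qquad\varepsilon^3|X||Z|\lessapprox\delta^3\min\{\ell,\delta/\ell\}.$$
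Consequently
$$\varepsilon^5|X||Z|^2\lessapprox\delta^5,\qquad\varepsilon^3|X||Z|\lessapprox\delta^{7/2},\qquad\varepsilon^4|X|^2|Z|\lessapprox\delta^5 .$$
These give $\varepsilon|X|^c|Z|^b\lessapprox\delta$ at the three vertices. The middle estimate also gives $\varepsilon(|X||Z|)^{1/3}\lessapprox\delta^{7/6}$. We conclude by Lemma 2.2, as in Section 5.

*Dimension $2$.* The vertices are $(\frac35,\frac15)$ and $(\frac25,\frac25)$. Fix a level set of $\Phi$. For fixed $x$, it is a circle of radius $|v|\sim1$, and $\mu_0$ is computed using a constant multiple of the angular measure $d\vartheta$.

Let $D=v\cdot w$. Split the level set into dyadic pieces where $|w|\sim R$ and $|D|\sim H$, with $H\lesssim R\lesssim1$. Let $\alpha(x)$ be the angular measure of those $z\in Z$ that lie in a given piece, and put $\mathcal I=\int_X\alpha$. We claim that
$$\mathcal I\lesssim H^{1/2}|X|,\qquad\mathcal I\lesssim H^{1/2}(|X||Z|)^{1/2},\qquad\mathcal I\lesssim H^{-1/3}(|X||Z|)^{2/3}.\tag{6.1}$$

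Since $|\partial_\vartheta w|\sim1$, we have $\alpha\lesssim R$. If $H\ll R$, then $|\partial_\vartheta D|=|v\wedge w|\sim R$. So $\alpha\lesssim H/R$ in all cases. For fixed $z$, the point $x$ moves on a circle, again with angular measure, and the angular derivative of $D$ is again $\pm v\wedge w$. Hence $\mathcal I\lesssim(H/R)|Z|$. These facts give the first two bounds in (6.1).

The third bound is a case of Gressman's inequality [Gr], and we prove it directly. On the piece,
$$|\partial_\vartheta\arg w|=|D|/|w|^2\sim H/R^2 ,$$
and a line meets a circle at most twice. For fixed $\vartheta$, the set of $\vartheta'$ in the piece with $|w\wedge w'|\le\kappa$ therefore has measure $O(\kappa/H)$. Integrating over the angles counted by $\alpha(x)$, we get
$$H\alpha(x)^3\lesssim\iint|w\wedge w'|\,d\vartheta\,d\vartheta' .$$
The map $(x,\vartheta,\vartheta')\mapsto(z,z')$ has Jacobian comparable to $|w\wedge w'|$. It is at most two-to-one when $z\ne z'$. Thus $H\int\alpha^3\lesssim|Z|^2$, and Hölder's inequality gives the third bound.

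Now take geometric means of the third bound with either of the first two. Give the third bound a weight slightly less than $\frac35$. The resulting power of $H$ is positive, so we can sum over $H$ and $R$. The exponents obtained tend to $(\frac35,\frac15)$ and $(\frac25,\frac25)$. ∎

*Proof of the sufficiency in Theorem 1.2.* Write $c=c_1+c_2$. Suppose that $(a,0,c_1)/\Lambda_1$ and $(0,b,c_2)/\Lambda_2$ lie in $\mathcal K$, and that $\Lambda_1+\Lambda_2\ge1$. Then $(a,b,c)\in\mathcal K$ by convexity.

In Case I, take $c_1=ca/s$. Lemma 6.1(1), applied to both inputs, allows $\Lambda_1+\Lambda_2=\mathcal G(s,c)\ge\mathcal L_{\{1\}}$.

In Case II, Lemma 3.3 gives $\varepsilon^2|X||Y|\lesssim\delta^{d+1}$. By Lemma 2.2, $\mathcal K$ contains $(\frac1{d+1},0,\frac1{d+1})$, and it also contains $(1,0,0)$. Take $c_1=\min\{a,c\}$. We may then use $\Lambda_1=dc_1+a$ and, by Lemma 6.1(2), $\Lambda_2=\mathcal G(c_2,b)$.

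If $c\le a$, then $\Lambda_1+\Lambda_2=dc+s$. If $c>a$, then $\Lambda_1+\Lambda_2$ is the minimum of
$$c+ds,\qquad\frac{(d+3)c+(3d+1)s-2b}4,\qquad\frac{(d+1)(c+s)-b}2,\qquad dc+s .$$
In both situations the sum is at least $\mathcal L_{\{1\}}$. ∎

## 7. Necessary conditions and sparse bounds consequences

### 7.1. Proof of Theorem 1.1(1)

The condition $\frac1r\le\frac1p+\frac1q$ follows in the usual way, by testing on many widely separated translates of one pair of functions.

For the other conditions, we place Knapp-type sets like those in [AHRS, BFO] at the degenerate points. By continuity we may assume $0<\theta<1$, and by symmetry we may assume $m=b$. Let $\delta$ be small and $J=\delta^\theta$. Choose an interval $I$ of length $J$ with $N(E^2\cap I,\delta)=N_J$.

Write $y=(y_1,y')$. For $|R|\ge2\max\{\alpha,\delta^{1/2}\}$, define
$$\operatorname{Cap}(R,\alpha)=\{y:\ \big||y|^2-R^2\big|\le\delta,\ |y'|\le\alpha,\ Ry_1>0\}.$$
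This set has measure $\sim\delta\alpha^{d-1}/|R|$, and on it $|y_1-R|\lesssim(\alpha^2+\delta)/|R|$.

Let $Y=\operatorname{Cap}(R_1,\alpha)$ and $Z=\operatorname{Cap}(R_2,\alpha)$, where $\alpha=\delta^\kappa$ and $R_1>0$. The parameters are as follows.

| Form | $\kappa$ | $R_2$ | $\ell$ | $I$ |
|---|---|---|---|---|
| $W_1$ | $(2-\theta)/4$ | $-R_1$ | $2J^{1/2}$ | $\lambda_0+[3J,4J]$ |
| $W_2$ | $1-\theta/2$ | $-R_1$ | $2J^{1/2}$ | $\lambda_0+[3J,4J]$ |
| $V_1$ | $\min\{\frac12,1-\theta\}$ | $2\delta^{\min\{\theta,1-\theta\}}$ | $CJ$ | $\lambda_0+[0,J]$ |
| $V_2$ | $1-\theta/2$ | $2J$ | $CJ$ | $\lambda_0+[0,J]$ |

The last column defines $\lambda_0$, and $R_1\sim1$ is then determined by $R_1^2+R_2^2=\lambda_0$. In every row,
$$\alpha\ge\delta,\qquad(\delta/\alpha)^2\le J,\qquad\ell(\alpha^2+\delta)\lesssim\delta|R_i|\quad(i=1,2).$$
Consequently, for $|x_1|\le\ell$, $|x'|\le\delta/\alpha$, $y\in Y$ and $z\in Z$,
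$$|x-y|^2+|x-z|^2=Q(x)+O(\delta),\qquad Q(x)=\lambda_0+2|x|^2-2(R_1+R_2)x_1 .$$

Let $X$ be the set of such $x$ with $\operatorname{dist}(Q(x),E^2\cap I)\le\delta$. For each $x'$, the range of $x_1\mapsto Q(x)$ contains the $\delta$-neighborhood of $I$. The derivative of this function is $O(J^{1/2})$ in the first two rows and $O(1)$ in the last two. It follows that
$$\Pi\gtrsim\delta^{L(\kappa)}\big(N_J/J^{1/2}\big)^c\quad\text{for }W_1,W_2,\qquad\Pi\gtrsim\delta^{L(\kappa)}N_J^c\,R_2^{-b}\quad\text{for }V_1,V_2 .\tag{7.1}$$

Let $\tilde Y$ be the $C\delta$-neighborhood of $Y$, so that $|\tilde Y|\sim|Y|$. For $x\in X$, choose $t\in E$ with $|Q(x)-t^2|\lesssim\delta$. For each $z\in Z$, the sphere with center $x$ and radius $(t^2-|x-z|^2)^{1/2}\sim1$ passes within $O(\delta)$ of every point of $Y$. It therefore meets $\tilde Y$ in area $\gtrsim|Y|/\delta$. Integrating in $z$ gives
$$\mathcal A_E(\mathbf 1_{\tilde Y},\mathbf 1_Z)\gtrsim\delta^{-1}|Y||Z|\qquad\text{on }X.\tag{7.2}$$

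Boundedness of $\mathcal A_E$ thus forces $\Pi\lesssim\delta$. Let $\delta\to0$ along a sequence for which $N_J=\delta^{-\nu(\theta)+o(1)}$. By (7.1), the form in the corresponding row is at least $1$. This proves Theorem 1.1(1), and with it the negative part of Theorem 1.2. ∎

### 7.2. Proof of Corollary 1.3

A family $\mathcal S$ of cubes is sparse if its cubes contain pairwise disjoint subsets, each filling a fixed proportion of its cube. A $(p,q,r')$ sparse bound means that for all test functions $f,g,h$ there is such a family with
$$|\langle\mathcal M_E(f,g),h\rangle|\lesssim\sum_{Q\in\mathcal S}|Q|\,\langle f\rangle_{Q,p}\langle g\rangle_{Q,q}\langle h\rangle_{Q,r'},$$
where $\langle f\rangle_{Q,p}=(|Q|^{-1}\int_Q|f|^p)^{1/p}$.

By [BFO, Corollary 1.7], such a bound holds under the following conditions: $d>1+\beta$, $r>1$, $p,q\le r$, and $(\frac1p,\frac1q,\frac1r)$ is interior to the boundedness region of $\mathcal A_E$. Theorems 1.1 and 1.2 therefore give the positive statement.

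For the converse, test on smooth majorants of $\mathbf 1_{\tilde Y}$, $\mathbf 1_Z$ and $\mathbf 1_X$ that have comparable norms. The sets $X$ and $\tilde Y$ are at distance $\gtrsim1$, so only cubes of side length $\gtrsim1$ contribute. A sparse family has $O(1)$ contributing cubes of each dyadic size. Since $\frac1p+\frac1q+\frac1{r'}>1$, the sparse form is
$$O\big(|Y|^{1/p}|Z|^{1/q}|X|^{1/r'}\big).$$
By (7.2), this again forces $\Pi\lesssim\delta$, and hence $\mathcal L_E\ge1$. ∎
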